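\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\title{A Sharp Mass Threshold for Seeing Behind the Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document} \maketitle

Geodesic calculations suggest that changing the metric near the singularity of the $D=3$ AdS black hole has a large and prompt effect on opposite sided boundary correlators. We determine when this is true of the exact correlator of a scalar of finite dimension $\Delta$. For the perturbation $\mu e^{-ar^2}$ there is a sharp threshold at $\Delta=a$. Below it the relative effect is exponentially small in $a$, with a rate that we compute, and stays so for an exponentially long time. Above it, for all but a vanishing set of amplitudes, the effect is large by $t\approx\log a$.

We derive this from a bound that holds for general analytic perturbations, to all orders and at all real times, and from an exact formula for the first order response. Both come from a complex slice behind the horizon on which the wave equation is elliptic.

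\newpage

\subsection*{Introduction}

A spacelike geodesic joining the two boundaries of an eternal AdS black hole passes behind the horizon, and its length approximates the opposite sided correlator of a heavy field \cite{lmr,mald,kos,fhks}. Kaplan \cite{kap} tested how good a probe of the interior this provides. He perturbed the $D=3$ metric by $e^{-ar}$ or $e^{-ar^2}$, which for large $a$ are exponentially small outside the horizon, and found that the geodesic length changes appreciably by a boundary time of order $\log a$. He then argued from analyticity that the full path integral must show the same effect. Both steps send the mass to infinity at fixed $a$, so they leave open how heavy the probe has to be.

Many signatures of the interior have been found since. The singularity controls the behavior of correlators at complex frequency and complex time \cite{fl,clpv,accm,gvv}. Kasner exponents can be read from high quasinormal overtones \cite{hz} and high orders of the OPE \cite{cv}, and the Taylor series of the metric at the horizon can be read from pole skipping points \cite{lrw}. These signatures require an analytic continuation or an asymptotic limit of the data. The work closest to ours is that of Lee, Lee and Thakur \cite{llt}, who control the large mass limit near the first real time zeros of the correlator on a fixed five dimensional brane, and that of Dey, Goldar and Kajuri \cite{dgk}, who treat heavy one point functions to first order in a perturbation of the Euclidean BTZ metric. To our knowledge it has not been determined how large a mass is needed for the real time correlator to register a given region near the singularity. We answer this question in $D=3$.

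The paper proceeds as follows. We first write the correlator in terms of the slice $\re r^2=u_0$. We then show that a perturbation of size $\varepsilon$ on and outside this slice changes the correlator by a relative amount of at most
\[
\varepsilon\,(1-u_0)^{-\Delta}
\]
times a polynomial, and we bound the remainder of the perturbation series at every order. Next we compute the first order term exactly. At late times it measures the $\Delta^{th}$ Taylor coefficient of the perturbation at the horizon. At $t\approx\log a$ it equals the geodesic answer with the width and height of the perturbation rescaled. Finally we combine these results to show that $e^{-ar^2}$ becomes visible precisely at $\Delta=a$, while $e^{-ar}$ requires $\Delta$ of order $a^2/\log a$. No WKB approximation is used.

\subsection*{Spacetime Geometry}

As in \cite{kap} we take
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2dx^2,\qquad f=r^2-1-g ,
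\end{equation}
without imposing Einstein's equation, and we let $x$ range over the real line. Write $u=r^2$, fix $0<u_0<1$, and put $\rho=1-u_0$. Our assumption on the perturbation is that
\begin{equation}\label{hyp}
g \text{ is holomorphic in } u \text{ and } |g|\le\varepsilon \text{ on the half plane } \re u\ge u_0 .
\end{equation}
This covers all the $D=3$ models of \cite{kap}. If $g$ is real on the real axis and $\varepsilon<\rho$, Rouch\'e's theorem shows that $f$ has exactly one zero in the half plane. It is real and simple, and it is the horizon $u_h=r_h^2$.

The probe is a free scalar with $m^2=\Delta(\Delta-2)$ and $\Delta\ge2$, in the Hartle--Hawking state. Its opposite sided correlator $G_g(t,x)$ depends on the sum $t$ of the two boundary times. We normalize it so that
\begin{equation}
G_0(t,x)=(\cosh t+\cosh x)^{-\Delta},
\end{equation}
and we abbreviate $G_g(t)=G_g(t,0)$. The unperturbed geodesic at time $t$ turns around at $u=u_t\equiv1/\cosh^2(t/2)$.

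Let $F_0=1-u$ and $F=-f=F_0+g$. A mode $e^{-i\omega t+ikx}\phi(u)$ obeys
\begin{equation}
\partial_u(4uF\,\partial_u\phi)+V\phi=0,\qquad V=\frac{\omega^2}{F}+\frac{k^2}{u}+m^2 .
\end{equation}
Regard this as a system for $(\phi,4F\partial_u\phi)$ in the variable $\log u$. Its matrix is a constant with eigenvalues $-\Delta/2$ and $\Delta/2-1$, plus a remainder $O(\Omega^2/|u|)$, where $\Omega=1+|\omega|+|k|$. Volterra iteration along rays therefore gives a unique normalizable solution
\begin{equation}\label{norm}
\phi=u^{-\Delta/2}\left(1+O(\Delta\Omega^2/|u|)\right)
\end{equation}
for $|u|\gg\Delta\Omega^2$ in the half plane, with the corresponding estimate for its derivative. It is holomorphic in $u$, $\omega$ and $g$.

Our slice is the line $u=u_0+iy$, which crosses the real axis behind the horizon. With a prime denoting $\partial_y$, the wave equation on it is
\begin{equation}
L_g\phi\equiv-(4uF\phi')'+V\phi=0 .
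\end{equation}
Let $\phi_\pm$ be the solutions with the behavior (\ref{norm}) as $y\to\pm\infty$. Then the Fourier transform of the correlator is
\begin{equation}\label{wr}
\tilde G_g(\omega,k)=\frac{4\pi\,2^\Delta}{W_g},\qquad W_g=4uF(\phi_+\phi_-'-\phi_-\phi_+') .
\end{equation}

To see this, take $\omega\neq0$ and $k$ real and let $\beta$ be the inverse temperature. Just outside the horizon, $\phi\approx c_\omega(u-u_h)^{-i\beta\omega/4\pi}+\text{c.c.}$ The usual mode sum gives $\tilde G_g$ as a constant divided by $r_h\omega|c_\omega|^2\sinh(\beta\omega/2)$. The solutions $\phi_\pm$ are the continuations of $\phi$ above and below the horizon, which multiply the first term by $e^{\pm\beta\omega/4}$ and the second by $e^{\mp\beta\omega/4}$. Evaluating their Wronskian just inside gives $W_g=8r_h\omega|c_\omega|^2\sinh(\beta\omega/2)$. Thus $\tilde G_gW_g$ is independent of $g$, $\omega$ and $k$. We will find its value in the next section. For complex $g$ we take (\ref{wr}) as the definition of $G_g$.

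Formula (\ref{wr}) is not itself new. Radial contours around the horizon appear in \cite{gcl}, the fact that $1/\tilde G_g$ is entire underlies the product formula of \cite{dikz}, and this inverse Wronskian is used in \cite{llt}. What matters here is the choice of slice. On it $uF_0$, $1/F_0$ and $1/u$ all have positive real part. The complex metric is then allowable in the sense of \cite{ks,wit}, with the real time $t$ acting as a Euclidean direction.

\subsection*{A Bound for General Perturbations}

Define $\sigma_0(s,x)\ge0$ by $\cosh\sigma_0=\rho\cosh s+u_0\cosh x$. For a reference time $t_*\ge0$, put
\begin{equation}
\kappa_*=\Delta\tanh(t_*/2),\qquad M=\sup_{s\ge0}e^{\kappa_*s-\Delta\sigma_0(s,0)} .
\end{equation}
Let $G^{(n)}$ be the term of order $n$ in $g$, so that $G^{(0)}=G_0$. We will prove the following.

\emph{There is an absolute constant $C$ such that, with $P=[\Delta(1+t)/u_0\rho]^C$, any $g$ obeying (\ref{hyp}) with $P\varepsilon M\le1$ satisfies}
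\begin{equation}\label{main}
\Big|G_g(t)-\sum_{n<N}G^{(n)}(t)\Big|\le(P\varepsilon M)^N\,G_0(t_*)\,e^{-\kappa_*(t-t_*)}
\end{equation}
\emph{for $t,t_*\ge0$ and every $N\ge1$.}

The factor $M$ is easy to estimate. At $x=0$ we have $\sinh(\sigma_0/2)=\sqrt\rho\,\sinh(s/2)$, and so $\partial\sigma_0/\partial\log\rho=\tanh(\sigma_0/2)\le\tanh(s/2)$. It follows that
\begin{equation}\label{sig}
\sigma_0(s,0)\ge s-\log(1/\rho)\tanh(s/2),\qquad \sigma_0(s,0)\ge\sqrt\rho\,s .
\end{equation}
Hence $1\le M\le\rho^{-\Delta}$, and $M=1$ if $u_0\le u_{t_*}$. Taking $t_*=t$ and $N=1$ in (\ref{main}) gives
\begin{equation}\label{simple}
\left|\frac{G_g(t)}{G_0(t)}-1\right|\le P\,\varepsilon\,(1-u_0)^{-\Delta}
\end{equation}
whenever the right side is at most $1$. The slice may thus be placed much farther from the singularity than the turning point of the geodesic, at a price that depends on the mass.

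In the proof the exponent in $P$ may grow from line to line. The base is at least $8$, so $P$ also absorbs numerical constants. We allow $g$ to be complex, and we set
\[
\kappa=(1-\tau)\kappa_*,\qquad \tau=\frac{1}{\Delta(1+t)} .
\]
Throughout, $k$ is real and $|\im\omega|\le\kappa$.

\subsubsection*{The Propagator on the Slice}

The AdS$_3$ propagator between points of the slice at $u$ and $\hat u$, separated by $(s,x)$, is
\begin{equation}
\mathcal G=\frac{e^{-(\Delta-1)\sigma}}{8\pi\sinh\sigma},\qquad
\cosh\sigma=\sqrt{F_0\hat F_0}\,\cosh s+\sqrt{u\hat u}\,\cosh x ,
\end{equation}
with principal square roots and $\re\sigma\ge0$. Suppose two numbers have the same real part $\rho>0$ and arguments $\vartheta,\hat\vartheta$. Their geometric mean has real part
\[
\rho\,\frac{\cos\frac12(\vartheta+\hat\vartheta)}{\sqrt{\cos\vartheta\cos\hat\vartheta}}\ \ge\ \rho ,
\]
with equality only if they coincide. Applying this to both square roots gives the key inequality
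\begin{equation}\label{key}
\re\cosh\sigma\ge\cosh\sigma_0(s,x).
\end{equation}
Consequently $\re\sigma\ge\sigma_0$ and $|\sinh\sigma|\ge\sinh\sigma_0$, and $\mathcal G$ is singular only at coincident points. There it behaves as $1/8\pi\sigma$, with $\sigma^2\approx\delta y^2/4uF_0+F_0s^2+ux^2$. This quadratic form has positive real part, so $\mathcal G$ is a fundamental solution of the wave operator for the measure $dy\,ds\,dx$, just as for a real Euclidean metric.

The transform $R(y,\hat y)=\int ds\,dx\,e^{i\omega s-ikx}\mathcal G$ is therefore a Green's function for $L_0$. For large $|y|$ the two terms in $\cosh\sigma$ have arguments differing by less than $\pi$, so $R$ decays as $|y|^{-\Delta/2}$. It follows that
\begin{equation}\label{green}
R(y,\hat y)=\frac{\phi_+(y_>)\phi_-(y_<)}{W_0}.
\end{equation}
Sending $y\to\infty$ and $\hat y\to-\infty$ gives $\mathcal G\to(u\hat u)^{-\Delta/2}G_0/(4\pi2^\Delta)$, which fixes the constant in (\ref{wr}).

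By (\ref{key}) and the definition of $M$,
\[
e^{\kappa|s|}|\mathcal G|\le M\,e^{-\sigma_0/(1+t)}\,(2+1/\sigma_0).
\]
Since $\sigma_0\ge\max(\sqrt\rho\,|s|,\sqrt{u_0}\,|x|)$, integration gives a bound that is uniform on the slice:
\begin{equation}\label{Rb}
|R(y,\hat y)|\le PM .
\end{equation}

\subsubsection*{Keeping the Poles Away}

A zero of $W_g$ is a solution of $L_g\phi=0$ that decays at both ends of the slice. To exclude these, introduce
\begin{equation}
Q_g(\psi,\phi)=\int dy\,(4uF\psi'\phi'+V\psi\phi),\qquad
\|\phi\|^2=\int dy\,4(u_0\rho+y^2)|\phi'|^2 .
\end{equation}
The weight in the norm is $\re4uF_0$, and Hardy's inequality gives $\int|\phi|^2\le\|\phi\|^2$. For $\varepsilon\le\rho/2$ we also have
\begin{equation}\label{pert}
|ug|\le P\varepsilon\,(u_0\rho+y^2),\qquad
\left|\frac1F-\frac1{F_0}\right|\le\frac{2\varepsilon}{|F_0|^2}=\frac{2\varepsilon}{\rho}\,\re\frac1{F_0}.
\end{equation}
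For real $\omega$, every term of $\re Q_0(\bar\phi,\phi)$ is nonnegative, and (\ref{pert}) bounds $Q_g-Q_0$ by $P\varepsilon$ times their sum. So \emph{$W_g\ne0$ for all real $\omega$ and $k$ if $P\varepsilon<1$.}

For complex $\omega$, use $|\omega^2/F|\le\frac14+4|\omega|^4/|F_0|^2$ and $\int dy/|F_0|^2=\pi/\rho$. For $P\varepsilon<1$ these give
\begin{equation}\label{gard}
\re Q_g(\bar\phi,\phi)\ge\tfrac12\|\phi\|^2-P\Omega^4\sup|\phi|^2 .
\end{equation}
A decaying solution makes the left side vanish, so $\|\phi\|\le P\Omega^2\sup|\phi|$. Next apply (\ref{gard}) with $g=0$ to $R_y=R(y,\cdot)$. The left side is $\re R(y,y)$, so (\ref{Rb}) gives $\|R_y\|\le P\Omega^2M$. Since $Q_0(R_y,\phi)=\phi(y)$ and $Q_g(R_y,\phi)=0$,
\[
|\phi(y)|=|(Q_g-Q_0)(R_y,\phi)|\le P\varepsilon\Omega^2\|R_y\|\,\|\phi\|\le P\varepsilon M\Omega^6\sup|\phi| .
\]
So \emph{$W_g\neq0$ if $P\varepsilon M\Omega^6<1$.}

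We also need a crude upper bound on $W_g$. At $|y|=P\Omega^2$, (\ref{norm}) bounds $\phi_\pm$ and $4uF\phi_\pm'$ by $P$. Put $\langle y\rangle=1+|y|$. The first order system for the pair
\[
\left(\phi,\ \frac{4uF\phi'}{\Omega\langle y\rangle^{1/2}+\langle y\rangle}\right)
\]
has coefficients bounded by $P(\Omega\langle y\rangle^{-3/2}+\langle y\rangle^{-1})$. Integrating in to $y=0$ with Gronwall's inequality gives
\begin{equation}\label{crude}
\log|W_g|\le P\Omega\qquad\text{for }\varepsilon\le\rho/2 .
\end{equation}

\subsubsection*{Returning to Real Time}

The function $\log G_0(s)$ is concave, so $\mathcal A=e^{\kappa_*t_*}G_0(t_*)$ is the maximum of $e^{\kappa_*s}G_0(s)$. It lies between $2^{-\Delta}$ and $2^\Delta$. We have
\[
e^{\kappa s}G_0(s)\le\mathcal A^{1-\tau}G_0(s)^\tau\le4\mathcal A\,e^{-|s|/(1+t)},
\]
and $\int dx\,G_0(s,x)$ is at most a constant times $(1+|s|)G_0(s)$. Hence $\tilde G_0(i\kappa,0)\le P\mathcal A$.

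Now $G_0$ factorizes into powers of $\cosh\xi_\pm$, where $\xi_\pm=(t\pm x)/2$. Shifting each $\xi_\pm$ contour by $\pm i\pi/3$ costs at most a factor $2^\Delta$. Therefore
\begin{equation}\label{G0b}
|\tilde G_0(\omega,k)|\le P\mathcal A\,\min\left(1,\ 4^\Delta e^{-|\re\omega|-|k|}\right).
\end{equation}
In particular $|W_0|\ge1/P$, and (\ref{crude}) gives $\log|W_g/W_0|\le P\Omega$.

Consider $h(\zeta)=\log(W_{\zeta g}/W_0)$ on a disc $|\zeta|<Z$, with $Z>1$, in which $W_{\zeta g}$ has no zeros. Since $h(0)=0$ and $\re h\le P\Omega$, the Borel--Carath\'eodory inequality gives $|h(1)|\le2P\Omega/(Z-1)$. For real frequencies we can take $Z=1/P\varepsilon$. In the box
\[
|\re\omega|\le\Lambda,\qquad |k|\le\Lambda,\qquad |\im\omega|\le\kappa,\qquad\text{with }\Lambda=6\Delta(1+t),
\]
we have $\Omega\le P$ and can take $Z=1/P\varepsilon M$. Thus, if $P\varepsilon M\le1$ with a large enough exponent,
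\begin{equation}
|\tilde G_g|\le e^{\Omega/4}|\tilde G_0|\ \text{ for real }\omega,\qquad
|\tilde G_g|\le e\,|\tilde G_0|\ \text{ in the box.}
\end{equation}

In the Fourier integral for $G_g(t)$, push the part of the $\omega$ contour with $|\omega|,|k|\le\Lambda$ down to $\im\omega=-\kappa$. The bottom of the box contributes at most $P\mathcal Ae^{-\kappa t}$, and $e^{-\kappa t}\le e\cdot e^{-\kappa_*t}$. By (\ref{G0b}), the vertical sides and the remaining real frequencies contribute at most $P\mathcal A\,4^\Delta e^{-\Lambda/2}\le P\mathcal Ae^{-\Delta t}$. So $G_{\zeta g}(t)$ is holomorphic in $\zeta$ and bounded by $P\mathcal Ae^{-\kappa_*t}$ for $|\zeta|\le1/P\varepsilon M$. Cauchy's estimate for its Taylor coefficients proves (\ref{main}).

The same proof gives (\ref{simple}) when $x$ has period $2\pi$. The $k$ integral becomes a sum, and the unperturbed correlator becomes a sum of positive images, one of which is $G_0(t)$.

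\subsection*{The Exact First Order Response}

We now compute $G^{(1)}$ for $g=\mu e^{-au}$, at any $\Delta\ge2$ and $a>0$. Comparing the perturbed and unperturbed wave equations gives the first variation
\begin{equation}\label{dW}
\delta W=\int dy\,\frac{g}{F_0}\left(4uF_0\,\phi_+'\phi_-'-\frac{\omega^2}{F_0}\phi_+\phi_-\right).
\end{equation}
The unperturbed equation lets us replace $4uF_0\phi_+'\phi_-'$ by $(2uF_0Y')'-VY$, where $Y=\phi_+\phi_-$. Sending one point in (\ref{green}) to an end of the slice shows that $4\pi2^\Delta\phi_\pm/W_0$ is the Fourier transform of $Z_\pm^{-\Delta}$, where
\[
Z_\pm=\sqrt u\cosh x\pm i\sqrt{F_0}\cosh t .
\]
Let $J$ be the convolution of $Z_+^{-\Delta}$ and $Z_-^{-\Delta}$ in $(t,x)$. Then
\begin{equation}\label{G1J}
G^{(1)}=-\frac{1}{4\pi2^\Delta}\int dy\,\frac{g}{F_0}
\left[-2\partial_u(uF_0\partial_uJ)+\frac{2\partial_t^2J}{F_0}+\frac{\partial_x^2J}{u}-m^2J\right].
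\end{equation}

To find $J$, first take $u$ real and between $0$ and $1$. Both $e^{\mp i\pi/4}Z_\pm$ have positive real part, so we can exponentiate them with Schwinger parameters $\sqrt w\,e^{\mp\eta/2}$. The two convolution integrals then give Bessel functions:
\[
J=\frac{2}{\Gamma(\Delta)^2}\int_{-\infty}^\infty d\eta\int_0^\infty dw\,w^{\Delta-1}K_0(\sqrt u\,A)\,K_0(\sqrt{F_0}\,B),
\]
where $A^2=2w(\cosh x+i\sinh\eta)$ and $B^2=2w(\cosh t-i\sinh\eta)$. Insert
\[
2K_0(\sqrt u\,A)=\int_0^\infty\frac{dp}{p}\,e^{-pu-A^2/4p},\qquad
2K_0(\sqrt{F_0}\,B)=\int_0^\infty\frac{dq}{q}\,e^{-qF_0-B^2/4q}.
\]
The $w$ integral yields
\[
\Gamma(\Delta)(2pq)^\Delta\,[q\cosh x+p\cosh t+i(q-p)\sinh\eta]^{-\Delta}.
\]
Shift $\eta$ by $-i\pi/2$ if $q>p$, and by $i\pi/2$ if $q<p$. The bracket keeps a positive real part along the way, and its last term becomes $|q-p|\cosh\eta$. With $b=q-p$ we obtain
\begin{equation}
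J=2^{\Delta-1}\int_{-\infty}^\infty db\,e^{bu}H(b),
\end{equation}
where
\begin{equation}
H(b)=\int_{\max(0,b)}^\infty dq\,\chi(q)\int_{-\infty}^\infty d\eta\,
\frac{p^{\Delta-1}}{(q\cosh x+p\cosh t+|b|\cosh\eta)^\Delta}.
\end{equation}
Here $\chi(q)=e^{-q}q^{\Delta-1}/\Gamma(\Delta)$ is the Gamma distribution, which we take to vanish for $q<0$. This representation continues to the strip $0<\re u<1$.

The operation $\frac1{2\pi}\int dy\,e^{-au}$ inverts the Laplace transform. Under it, multiplication by $u$, $1/u$ and $1/F_0$ becomes $-\partial_a$, $\int_a^\infty db$ and $\int_{-\infty}^adb\,e^{b-a}$, respectively. We also have
\[
-\frac{2}{F_0}\,\partial_u(uF_0\partial_ue^{bu})=\left(-4b+\frac{2b}{F_0}-2b^2u\right)e^{bu}.
\]
Thus (\ref{G1J}) becomes the exact formula
\begin{align}\label{exact}
G^{(1)}=-\frac\mu4\bigg\{&2a^2\partial_aH(a)+\int_a^\infty db\,\partial_x^2H(b)\nonumber\\
&+\int_{-\infty}^adb\,e^{b-a}\left[2(a-b)\partial_t^2+\partial_x^2+2b-m^2\right]H(b)\bigg\}.
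\end{align}
The threshold can already be anticipated. The integral defining $H(a)$ runs only over $q>a$, while $\chi$ is concentrated at $q\approx\Delta$.

To evaluate (\ref{exact}) at $x=0$, write the last factor in $H$ as $G_0(t)X^\Delta/p$. With $v=|b|u_t/p$,
\[
X^{-1}=1+v\cosh^2(\eta/2)\quad(b>0),\qquad X^{-1}=1+v\sinh^2(\eta/2)\quad(b<0).
\]
The derivatives insert the factors
\begin{equation}\label{ins}
\partial_t^2\to\Delta(\Delta+1)(1-u_t)X^2-\Delta(1-u_t/2)X,\qquad
\partial_x^2\to-\frac{\Delta\,q\,u_t}{2p}X .
\end{equation}
We therefore need $\Phi_n(v)=\int d\eta\,X^n$ for $n=\Delta,\Delta+1,\Delta+2$. It satisfies
\begin{equation}\label{Phi}
\Phi_n=2\log(1/v)+O(\log n)\quad(v\le1),\qquad\Phi_n=O(1/v)\quad(v\ge1).
\end{equation}
The second case arises only for $b>0$, since $p>|b|$ when $b<0$.

\subsubsection*{Late Times}

\emph{For $t\ge1$ and any $0<u_0<1$,}
\begin{equation}\label{late}
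\frac{G^{(1)}(t)}{G_0(t)}=-\mu\left(\frac{\Delta t}{2}\right)^2\frac{e^{-a}a^\Delta}{\Gamma(\Delta+1)}
+O\!\left(|\mu|\,P_0\,t\,\rho^{-\Delta}e^{-u_0a}\right),
\end{equation}
\emph{where $P_0$ is a polynomial in $\Delta$, $a$, $1/u_0$ and $1/\rho$ that does not depend on $t$.}

To show this, let $E(b)=\rho^{-\Delta}e^{-u_0\max(b,0)}$. Since $\chi\le1$ and $\chi(q)e^{u_0q}=\rho^{1-\Delta}\chi(\rho q)$, we have $\chi\le E$. The same bound holds for $|\partial_q\chi|$, because $\partial_q\chi$ is a difference of two Gamma distributions. Write $\mathcal E(b)$ for any quantity bounded by $t(1+\log^2|b|)E(b)$ times a polynomial in $\Delta$, $|b|$, $1/u_0$ and $1/\rho$. Then
\begin{equation}\label{hn}
\int\frac{dq}{p}\,\chi(q)\,\Phi_n=t^2\chi(b)+\mathcal E(b).
\end{equation}
For $b>0$, the range $p>1$ contributes $\mathcal E(b)$ by (\ref{Phi}) and $\log(1/u_t)=t+O(1)$. In the range $p<1$, replacing $\chi(b+p)$ by $\chi(b)$ costs another $\mathcal E(b)$. What remains is $\chi(b)\int_{bu_t}^\infty\Phi_n\,dv/v$, which gives the $t^2$ term. For $b<0$ we have $\Phi_n=O(t+\log(p/|b|)+\log n)$ and $1/p<1/q$, so the whole integral is $\mathcal E(b)$.

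By (\ref{ins}), it follows that $H/G_0=t^2\chi+\mathcal E$ and $\partial_t^2H/G_0=\Delta^2t^2\chi+\mathcal E$. In $\partial_x^2H/G_0$, write $q=p+b$. The first part is $u_t$ times an integral of the form (\ref{hn}). For $b>0$ the second is bounded by $\Delta E(b)\int\Phi_{\Delta+1}dv$, and for $b<0$ it is smaller than the first. Hence $\partial_x^2H/G_0=\mathcal E$. Finally, rescaling $p$ by $a$ before differentiating gives
\[
\frac{\partial_aH(a)}{G_0}=\int_0^\infty\frac{dp}{p}\left(1+\frac pa\right)\partial_q\chi(a+p)\,\Phi_\Delta .
\]
The same argument applies to this integral, because $a|\partial_q^2\chi(q)|\le P_0E(q)$ for $q\ge a$. Thus $a^2\partial_aH/G_0=a^2t^2\partial_a\chi(a)+O(P_0tE(a))$.

Since $e^{b-a}E(b)\le e^{-\rho(a-b)}E(a)$ for $b\le a$, all the errors in (\ref{exact}) add up to $O(P_0tE(a))$. The coefficient of $t^2G_0$ inside the braces is
\[
2a^2\partial_a\chi(a)+\int_0^adb\,e^{b-a}\left[2(a-b)\Delta^2+2b-m^2\right]\chi(b)=\Delta a\,\chi(a),
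\]
which proves (\ref{late}).

Now let $g=\int e^{-au}d\mu(a)$, where $\mu$ is a finite measure on $a>0$. Superposing (\ref{late}) gives
\begin{equation}\label{taylor}
\frac{G^{(1)}(t)}{G_0(t)}=-\left(\frac{\Delta t}{2}\right)^2g_\Delta+O(t),\qquad
g_\Delta=\int\frac{e^{-a}a^\Delta}{\Gamma(\Delta+1)}\,d\mu(a).
\end{equation}
For integer $\Delta$ these numbers are the coefficients in
\[
g=\sum_ng_n(1-r^2)^n ,
\]
a series that converges from the horizon to the singularity. To first order, then, the late time correlators of probes with $\Delta=2,3,\dots$ determine the interior. The two missing coefficients, $g_0$ and $g_1$, are fixed by the horizon radius and the temperature.

There is a simple check on the coefficient. At the lowest quasinormal frequency, $\omega=-i\Delta$ with $k=0$, both $\phi_\pm$ are multiples of $F_0^{-\Delta/2}$. Then (\ref{dW}) is proportional to $\int dy\,gF_0^{-\Delta-1}=2\pi g_\Delta$. Related connections between damping rates and the number of derivatives of the metric that matter appear in \cite{war,lrw}.

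\subsubsection*{Times of Order $\log a$}

For $\Delta>a$ define
\begin{equation}
z=\frac{a\Delta}{\Delta-a}\,u_t .
\end{equation}
\emph{Fix $\nu>1$, and let $a\to\infty$ with $(1+1/\nu)a\le\Delta\le a^\nu$ and $1/\nu\le z\le\nu\log a$. Then}
\begin{equation}\label{front}
\frac{G^{(1)}(t)}{G_0(t)}=-(1+o(1))\,\frac{\mu\Delta^2}{2(\Delta-a)}\,e^{-z/2}K_0(z/2).
\end{equation}

In the first and last terms of (\ref{exact}) we may restrict to $|q-\Delta|\le\sqrt\Delta\log a$ and $a-\log^2a\le b\le a$. Outside this region, $\chi(q)$ or $e^{b-a}$ supplies a weight $e^{-c\log^2a}$ with $c>0$. The other factors contribute at most a power of $a$: use (\ref{hn}) with $u_0=1/\Delta$ for $b<a-\log^2a$, and (\ref{Phi}) otherwise. The discarded part is thus smaller than any inverse power of $a$, while the result will be larger than one such power.

Inside the region, $p=(\Delta-a)(1+o(1))$ and $nv=z+o(1)$. So each $\Phi_n$ is asymptotic to
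\[
\Phi=\int d\eta\,e^{-z\cosh^2(\eta/2)}=2e^{-z/2}K_0(z/2).
\]
By (\ref{ins}), $\partial_t^2$ acts as $\Delta^2$. The terms $2(a-b)\partial_t^2-m^2$ then integrate to $(2-1)\Delta^2G_0\Phi/(\Delta-a)$. The operators $2b$, $\partial_x^2$ and $2a^2\partial_a$ act as $O(a)$, $O(\Delta u_t)$ and $O(a+az)$, all of which are $o(\Delta^2)$.

In the middle term of (\ref{exact}), the $b$ integral can be done at fixed $q$ by using $v$ as the variable. It leaves
\[
-G_0\int dq\,\chi(q)\int d\eta\,\frac{X^\Delta}{2\cosh^2(\eta/2)}\qquad\text{at }b=a .
\]
This is $O(G_0\Phi)$, which is also negligible. This proves (\ref{front}).

For comparison, the first variation of the length along the geodesic $r=\sqrt{u_t}\cosh s$ gives
\[
-\Delta\,\delta L\approx-\frac{\mu\Delta}{2}\,e^{-au_t/2}K_0(au_t/2).
\]
So (\ref{front}) is the geodesic answer with $a$ and $\mu$ both multiplied by $\Delta/(\Delta-a)$. The calculation of \cite{kap} is recovered for $\Delta\gg a$. As $\Delta$ decreases to $a$, the perturbation appears to shrink to zero width.

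\subsection*{The Threshold in the Exponential Models}

We can now treat $g=\mu e^{-ar^2}$ to all orders in the real amplitude $\mu$. Put
\begin{equation}
\alpha=\Delta/a,\qquad I(\alpha)=1-\alpha+\alpha\log\alpha ,
\end{equation}
and note that $I>0$ for $\alpha<1$. Below, $C_0$ is a sufficiently large absolute constant.

\subsubsection*{Light Probes}

\emph{If $2\le\Delta\le a-1$, then for every $t\ge0$}
\begin{equation}\label{below}
\left|\frac{G_g(t)}{G_0(t)}-1\right|\le(a+at)^{C_0}\,|\mu|\,e^{-aI(\alpha)}
\end{equation}
\emph{whenever the right side is at most $1$. The rate is exact. For fixed $\alpha<1$ and $\mu\neq0$ there is a $c>0$ such that, as $a\to\infty$ with $a^{C_0}\le t\le e^{ca}$,}
\begin{equation}\label{belowsharp}
\frac{G_g(t)}{G_0(t)}-1=-(1+o(1))\,\frac{\mu\,\Delta^{3/2}t^2}{4\sqrt{2\pi}}\,e^{-aI(\alpha)} .
\end{equation}

For the proof, choose the slice $u_0=1-\alpha$. Then $\varepsilon\rho^{-\Delta}=|\mu|e^{-aI}$ and $\Delta/u_0\rho\le a^2$, so (\ref{below}) follows from (\ref{simple}). By Stirling's formula, the leading term of (\ref{late}) gives the right side of (\ref{belowsharp}). It dominates the error in (\ref{late}) once $t\ge a^{C_0}$. The remaining orders are bounded by (\ref{main}) with $N=2$ and $t_*=t$. That bound is at most the square of the right side of (\ref{below}), and it is negligible for $t\le e^{ca}$ with $c$ small.

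The amplitude need not be small. For $\mu<-1$ the perturbed black hole has an inner horizon and a timelike singularity. Even so, for fixed $\alpha<1$ its opposite sided correlator agrees with that of BTZ to exponential relative accuracy for an exponentially long time.

\subsubsection*{Heavy Probes}

\emph{Fix $\alpha>1$ and $\gamma>0$, and let $a\to\infty$ with $z=\gamma\log a$, so that $t=\log a-\log\log a+O(1)$. If $\gamma>C_0(\alpha-1)/(\alpha+1)$, then for every fixed $\mu$}
\begin{equation}\label{above}
\frac{G_g(t)}{G_0(t)}-1=-(1+o(1))\,\frac{\mu\,\alpha^2}{2(\alpha-1)}\sqrt{\frac{\pi}{\gamma\log a}}\;a^{1-\gamma}.
\end{equation}
\emph{For any $\alpha>1$ and $\gamma<1$ there is a $c>0$ such that}
\begin{equation}\label{large}
|G_g(t)/G_0(t)|\ge a^c
\end{equation}
\emph{for all $\mu\in[-1,1]$ outside a set of measure $O(a^{-c})$.}

When $\alpha$ is close to $1$, (\ref{above}) itself allows $\gamma<1$. The effect is then large for every $\mu\ne0$.

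The proof uses the freedom in (\ref{main}) to choose both the slice and the reference time. Fix $N$, define $\theta$ by $\tanh\theta=1/\alpha$, and take
\[
t_*=t-2N\theta,\qquad u_*=u_{t_*},\qquad\log(1/\rho)=u_*\cosh^2\theta .
\]
Then $\Delta u_t=(\alpha-1)z$ and $\Delta u_*=e^{2N\theta}\Delta u_t+o(1)$. For large $a$ we have $P\le a^{3C}$.

Using (\ref{sig}) and $\kappa_*\le\Delta(1-u_*/2)$,
\[
\log M\le\Delta\sup_{s\ge0}\left[\log(1/\rho)\tanh(s/2)-u_*s/2\right]=a\log(1/\rho)-\theta\Delta u_* ,
\]
where the supremum is attained at $s=2\theta$. Since $\varepsilon=|\mu|e^{-au_0}$ and $au_0=a\log(1/\rho)+o(1)$,
\begin{equation}\label{epsM}
\varepsilon M\le|\mu|\,e^{-\theta\Delta u_*+o(1)} .
\end{equation}
At these times $\log G_0(t)=\Delta\log2-\Delta t-\Delta u_t/2+o(1)$, and so
\[
\log\frac{G_0(t_*)e^{-\kappa_*(t-t_*)}}{G_0(t)}=N\theta\Delta u_*-\frac\Delta2(u_*-u_t)+o(1).
\]
The first term cancels against the $N^{th}$ power of (\ref{epsM}). Provided $P\varepsilon M\le1$, we are left with
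\begin{equation}\label{rem}
\frac{1}{G_0}\Big|G_g-\sum_{n<N}G^{(n)}\Big|\le2\,(a^{3C}|\mu|)^N
\exp\left[-\tfrac12(\alpha-1)(e^{2N\theta}-1)z\right].
\end{equation}

Take $N=2$ first. We have $e^{2\theta}=(\alpha+1)/(\alpha-1)$ and $\theta>1/\alpha$. So (\ref{epsM}) is $O(e^{-z(\alpha+1)/(\alpha-1)})$, and the exponential in (\ref{rem}) equals $e^{-z}e^{-z(\alpha+1)/(\alpha-1)}$. If $\gamma>C_0(\alpha-1)/(\alpha+1)$, then $P\varepsilon M\le1$ and the remainder is negligible compared with (\ref{front}). The asymptotic form $K_0(z/2)\approx\sqrt{\pi/z}\,e^{-z/2}$ gives (\ref{above}).

Now let $\gamma<1$. The exponents in (\ref{epsM}) and (\ref{rem}) grow exponentially with $N$, while the power of $a$ grows only linearly. We can therefore fix $N$ so large that $P\varepsilon M\le1$ and (\ref{rem}) tends to zero uniformly for $|\mu|\le1$. Thus $G_g/G_0=\Pi(\mu)+o(1)$, where $\Pi$ is a real polynomial of degree less than $N$. By (\ref{front}), $|\Pi'(0)|\ge a^{2c_1}$ for large $a$ and any fixed $0<c_1<(1-\gamma)/2$.

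For a polynomial of degree at most $N$ and a set $S\subset[-1,1]$ of positive measure, the inequalities of Bernstein and Remez \cite{be} state that
\[
|\Pi'(0)|\le N\sup_{[-1,1]}|\Pi|\le N\,(8/|S|)^N\sup_S|\Pi| .
\]
Taking $S$ to be the set where $|\Pi|\le2a^{c_1}$ gives $|S|=O(a^{-c_1/N})$. This proves (\ref{large}).

\subsubsection*{The Other Exponential Model}

For $g=\mu e^{-ar}$ we have $\varepsilon=|\mu|e^{-a\sqrt{u_0}}$. Choose $\sqrt{u_0}=a/(4\max(a,\Delta))$ and use $\rho^{-\Delta}\le e^{2\Delta u_0}$. Then (\ref{simple}) gives
\begin{equation}
\left|\frac{G_g(t)}{G_0(t)}-1\right|\le P\,|\mu|\exp\left[-\frac{a^2}{8\max(a,\Delta)}\right]
\end{equation}
when the right side is at most $1$. For $\Delta=o(a^2/\log a)$ and polynomially bounded times, the effect is smaller than every inverse power of $a$.

Conversely, $e^{-ar}$ is a positive superposition of the Gaussians $e^{-sr^2}$, with density $a\,e^{-a^2/4s}/\sqrt{4\pi s^3}$. Keeping only $\Delta\le s\le\Delta+\sqrt\Delta$ in (\ref{taylor}) shows that $g_\Delta/\mu$ is at least a constant times $a\Delta^{-3/2}e^{-a^2/4\Delta}$. This is an inverse power of $a$ when $a^2/\log a\le\Delta\le a^\nu$.

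By (\ref{late}) with $u_0=1/\Delta$, the $t^2$ term then dominates the linear response at a polynomially large time. By (\ref{main}), it dominates the full change in the correlator if $\mu$ is a sufficiently high inverse power of $a$. So for this model, detection with polynomial precision sets in at $\Delta$ of order $a^2/\log a$.

\subsection*{Conclusions}

The large and early effect found in \cite{kap} is present in the exact theory, but only for probes above a definite mass. For $e^{-ar^2}$ the threshold is $\Delta=a$. Below it, the opposite sided correlator must be known to a number of digits proportional to $a$, or followed for an exponentially long time. In both exponential models a probe resolves a distance from the singularity of about $\Delta^{-1/2}$, up to logarithms. This is the geometric mean of the Compton wavelength and the AdS radius, and it is much larger than the Compton wavelength itself.

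Our results concern a free probe on a fixed analytic background, and we have not tried to optimize the exponents of the polynomial factors. We do not know whether the exceptional set of amplitudes in (\ref{large}) can be reduced to a neighborhood of zero for every $\alpha>1$. The proof also relies on the $D=3$ inequality (\ref{key}). In higher dimensions the dominant real time geodesics are complex, and the corresponding threshold remains to be found.

\begin{thebibliography}{99}
\bibitem{lmr} J. Louko, D. Marolf and S. F. Ross, ``On geodesic propagators and black hole holography,'' hep-th/0002111.
\bibitem{mald} J. Maldacena, ``Eternal black holes in anti-de Sitter,'' hep-th/0106112.
\bibitem{kos} P. Kraus, H. Ooguri and S. Shenker, ``Inside the horizon with AdS/CFT,'' hep-th/0212277.
\bibitem{fhks} L. Fidkowski, V. Hubeny, M. Kleban and S. Shenker, ``The black hole singularity in AdS/CFT,'' hep-th/0306170.
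\bibitem{kap} J. Kaplan, ``Extracting data from behind horizons with the AdS/CFT correspondence,'' hep-th/0402066.
\bibitem{fl} G. Festuccia and H. Liu, ``Excursions beyond the horizon: black hole singularities in Yang-Mills theories (I),'' hep-th/0506202.
\bibitem{clpv} N. \v{C}eplak, H. Liu, A. Parnachev and S. Valach, ``Black hole singularity from OPE,'' arXiv:2404.17286.
\bibitem{accm} N. Afkhami-Jeddi, S. Caron-Huot, J. Chakravarty and A. Maloney, ``Imprint of the black hole singularity on thermal two-point functions,'' arXiv:2510.21673.
\bibitem{gvv} S. Grozdanov, S. Valach and M. Vrbica, ``Bouncing geodesics, black hole singularities, and singularities of thermal correlators,'' arXiv:2603.15598.
\bibitem{hz} S. A. Hartnoll and A. Zhiboedov, ``Can one hear the shape of a black hole singularity?,'' arXiv:2609.07514.
\bibitem{cv} N. \v{C}eplak and S. Valach, ``Where's Kasner? OPE signature of Kasner exponents,'' arXiv:2609.23776.
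\bibitem{lrw} Z. Lu, C. Ran and S.-F. Wu, ``Bulk spacetime encoding via boundary ambiguities,'' arXiv:2506.12890.
\bibitem{llt} B.-H. Lee, H. Lee and S. Thakur, ``Geodesic folds, bounce times and real-time zeros of holographic thermal correlators,'' arXiv:2612.42201.
\bibitem{dgk} P. Dey, A. Goldar and N. Kajuri, ``Geodesics, one point functions and black hole perturbations,'' arXiv:2601.09397.
\bibitem{gcl} P. Glorioso, M. Crossley and H. Liu, ``A prescription for holographic Schwinger-Keldysh contour in non-equilibrium systems,'' arXiv:1812.08785.
\bibitem{dikz} M. Dodelson, C. Iossa, R. Karlsson and A. Zhiboedov, ``A thermal product formula,'' arXiv:2304.12339.
\bibitem{ks} M. Kontsevich and G. Segal, ``Wick rotation and the positivity of energy in quantum field theory,'' arXiv:2105.10161.
\bibitem{wit} E. Witten, ``A note on complex spacetime metrics,'' arXiv:2111.06514.
\bibitem{war} C. Warnick, ``(In)stability of de Sitter quasinormal mode spectra,'' arXiv:2407.19850.
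\bibitem{be} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995, Chapter 5.
\end{thebibliography}

\end{document}
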